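\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\bar E}
\newcommand{\kh}{\kappa_{1/2}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\opL}{\mathsf{L}}
\newcommand{\opC}{\mathsf{C}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Pic}{Pic}
\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{wn}[tw]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}
\title{Classification of planar cuspidal curves of positive genus:\\ $\C^{**}$-fibrations and log del Pezzo models}
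\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Palka and Pe\l ka classified the rational cuspidal curves in $\P^2$ whose complement is of log general type and is $\C^{**}$-fibered or, more generally, satisfies $\kappa(K_X+\frac12D)=-\infty$ on a log resolution $(X,D)$. We remove the assumption of rationality from both theorems. In positive genus the cuspidal curves with a $\C^{**}$-fibered complement are characterized by four series of multiplicity sequences, and each member of these series is realized by an irreducible family. The other cuspidal curves with $\kappa(K_X+\frac12D)=-\infty$ have degree at most $5$ or belong to explicit series of genus at most $4$. We also describe the curves of positive genus with arbitrary singularities which have either property.
\end{abstract}
\maketitle

\section{Main result}

We work over $\C$. Curves are irreducible and reduced, and the genus is the geometric genus. A curve $\E\subseteq\P^2$ is \emph{cuspidal} if its normalization map is bijective; this includes smooth curves. For a smooth affine surface $U$ with a smooth completion $(X,D)$ put
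\[\kh(U)=\kappa(K_X+\tfrac12D).\]
If $U$ is fibered by $\C^{**}=\C^1\setminus\{0,1\}$ then $\kh(U)=-\infty$.

Palka and Pe\l ka \cite{PP1} listed the rational cuspidal curves whose complement is a $\C^{**}$-fibered surface of log general type. In \cite{PP2} they extended the list to complements with $\kh=-\infty$, a condition which by Palka's Negativity Conjecture \cite{Pa} should hold for every rational cuspidal curve. Both articles rest on the fact that the complement is $\Q$-acyclic and contains no affine line. In positive genus the complement is not $\Q$-acyclic, it may contain affine lines, and the curves have moduli. The equality $\kh=-\infty$ may fail too, as it does for a smooth sextic. To our knowledge, the closest result in positive genus is the classification of curves of degree $d$ with a point of multiplicity $d-2$, due to Sakai, Saleem and Tono \cite{SST}.

In this article we extend both classifications to every genus. We make no assumption on the logarithmic Kodaira dimension.

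The \emph{type} of a curve $\E$ at a unibranch point $q$ is the pair $(\deg\E;\mathbf m)$, where $\mathbf m$ is the multiplicity sequence of $q\in\E$. Terms equal to $1$ are ignored, and $(m)_l$ stands for $m$ repeated $l$ times. We define two operations on types:
\begin{align*}
\opL_n(d;\mathbf m)&=\big(nd;\ (n-1)d,\ (d)_{2n-2},\ \mathbf m\big), && n\ge2,\\
\opC_n(d;\mathbf m)&=\big((4n+1)d;\ (2nd)_4,\ (2d)_{2n},\ \mathbf m\big), && n\ge1.
\end{align*}

\begin{tw}[Cuspidal curves with $\C^{**}$-fibered complements]\label{thm:A}
Let $\E\subseteq\P^2$ be a cuspidal curve of genus $g\ge1$. Then $\P^2\setminus\E$ is $\C^{**}$-fibered if and only if there is a point $q\in\E$ with the following properties. The cusps other than $q$ have multiplicity sequences $(2)_{k_1},\dots,(2)_{k_s}$ for some $s\ge0$ and, for $k=g+k_1+\dots+k_s$, the type of $\E$ at $q$ is one of:
\begin{enumerate}
\item[$(\cH_1)$] $(k+2;\ k)$, where $s\le 2g+2$;
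\item[$(\cH_2)$] $(2k+1;\ (k)_4)$, where $s\le 2g+1$;
\item[$(\cH_3)$] $\opL_{n_r}\cdots\opL_{n_1}(e+2;\ e,(2)_{e-k})$, where $s\le 2g+1$;
\item[$(\cH_4)$] $\opC_{n_r}\cdots\opC_{n_1}(2e+1;\ (e)_4,(2)_{e-k})$, where $s\le 2g$.
\end{enumerate}
Here $r\ge0$, and either $e=2k-1$ or $e$ is even and $e\ge2k$. In each case all admissible values of $g,k_i,e,n_i$ are realized, and the curves realizing given values form an irreducible family.
\end{tw}

\begin{tw}[Cuspidal curves with $\kh=-\infty$]\label{thm:B}
Let $\E\subseteq\P^2$ be a cuspidal curve of genus $g\ge1$. Then $\kh(\P^2\setminus\E)=-\infty$ if and only if $\E$ is as in Theorem \ref{thm:A} or, up to a projective equivalence, one of the following holds.
\begin{enumerate}[(a)]
\item $\deg\E\le5$.
\item $g\le4$ and $\E$ is the closure of $\phi(C)$, where $\phi\in\Aut(\C^2)$ and $C$ has an equation
\[y^3=x^n+\sum_{3i+nl<3n}c_{il}x^iy^l,\qquad n\in\{4,5\}.\]
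\item $g=1$ and $\E$ is the closure of $\phi(C)$, where $\phi\in\Aut(\C^2)$ and $C=\{x^{hj}f(x,y/x^j)=0\}$. Here $j\ge0$, $h=\deg_uf$, and $f(t,u)$ is one of the following polynomials, with $\lambda\in\C$:
\begin{gather*}
f_1=u^3+t(\lambda u+t+1),\\
f_2=(u^2+t)^2+t(\lambda u+1),\qquad f_3=(u^2+t)^2+t^2(\lambda u+t),\\
f_4=(u^2+t)^3+(u^3+t)^2-u^6+\lambda ut^2,\qquad f_5=(u^2+t)^3+(u^3+t^2)^2-u^6+\lambda ut^3.
\end{gather*}
\item $g=1$, $\E$ has two cusps, and for some $j\ge2$ its degree and multiplicity sequences are
\[2j+3,\quad (2j,(2)_j),\quad ((3)_j)\qquad\text{or}\qquad 3j+4,\quad (3j,(3)_j),\quad ((4)_j,2,2).\]
\end{enumerate}
For general $\lambda$ all the curves in (c) are cuspidal of genus one. Both series in (d) are realized for every $j\geq 2$.
\end{tw}

The cases are not claimed to be disjoint.

\begin{wn}[Higher genus]
Let $\E\subseteq\P^2$ be a cuspidal curve of genus $g\ge5$ and degree at least $6$. If $\kh(\P^2\setminus\E)=-\infty$ then $\P^2\setminus\E$ is $\C^{**}$-fibered, and $\E$ is hyperelliptic with at most $2g+3$ cusps.
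\end{wn}

The bound on the genus is optimal. Indeed, the images of $y^3=x^5+1$ in Theorem \ref{thm:B}(b) are non-hyperelliptic of genus $4$ and have unbounded degree.

Both theorems are deduced from a structure result which allows arbitrary singularities and additional components. A \emph{Kashiwara pencil} is a pencil on $\P^2$ with a unique base point $q$, such that a general member with $q$ removed is isomorphic to $\C^1$. These pencils are classified in \cite{Ka}. A curve is a \emph{bisection} of a pencil if the pencil induces on it a map of degree two.

\begin{tw}[Arbitrary singularities]\label{thm:C}
Let $R$ be a reduced divisor on $\P^2$ having a component $\E$ of positive genus.
\begin{enumerate}[(a)]
\item $\P^2\setminus R$ is $\C^{**}$-fibered if and only if $\E$ is a bisection of a Kashiwara pencil and the other components of $R$ lie in members of this pencil.
\item Assume that $\P^2\setminus R$ is not $\C^{**}$-fibered. Then $\kh(\P^2\setminus R)=-\infty$ if and only if there are a reduced divisor $A\ge R-\E$ not containing $\E$ and an isomorphism $(\P^2\setminus A,\E\setminus A)\cong(Y\setminus B,E_Y\setminus B)$, where $(Y,B,E_Y)$ is one of the following models.
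\begin{enumerate}
\item[(M0)] $Y=\P^2$, $B=0$, $\deg E_Y\le5$.
\item[(M1)] $Y=\P^2$, $B$ is a line, $\deg E_Y\le4$.
\item[(M2)] $Y=\P(1,1,2)$, $B$ is a ruling, $E_Y$ has degree $6$ and avoids the vertex.
\item[(M3)] $Y=\P^2$, $B$ is a smooth conic, $\deg E_Y=3$.
\item[(M4)] $Y=\P(1,a,b)$ with coordinates $[w:x:y]$, $B=\{xy=0\}$, $\deg E_Y=1+a+b$, where $(a,b)$ is $(1,1)$, $(1,2)$ or $(2,3)$.
\end{enumerate}
\end{enumerate}
\end{tw}

We do not treat rational curves which are not cuspidal, and we do not address the Negativity Conjecture itself.

Following \cite{Pa,PP2}, we run the minimal model program for $(X,\frac12D)$. In place of $\Q$-acyclicity we use the effectivity of $K_X+E$, where $E$ is the proper transform of $\E$. It forces a model of Picard rank one to be Gorenstein and leaves only the cases above (Section \ref{sec:models}). The curve $\E$ is then recovered from a model by choosing an embedding of $Y\setminus B$ into $\P^2$. In Sections \ref{sec:irr} and \ref{sec:red} we find the embeddings for which $\E$ is cuspidal. The $\C^{**}$-fibered case is treated in Sections \ref{sec:kash} and \ref{sec:fibered}. Section \ref{sec:real} contains the constructions and the converse implications.

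\section{Preliminaries}

\subsection{Log surfaces}
A \emph{smooth completion} of $U$ is a smooth projective surface $X$ with a simple normal crossing (snc) divisor $D$ such that $X\setminus D\cong U$. It is \emph{snc-minimal} if no $(-1)$-curve of $D$ can be contracted keeping $D$ snc. By a \emph{chain} $[a_1,\dots,a_r]$ we mean a chain of smooth rational curves with self-intersection numbers $-a_i$. We write $d(T)$ for the determinant of the negated intersection matrix of $T$.

A \emph{place} of a curve is a point of its normalization. Thus a curve is cuspidal if and only if distinct places have distinct centers. We write $y\sim t^\alpha$ at a place if $y/t^{\alpha}$ has a finite nonzero limit there.

\begin{lem}[Criteria for negativity]\label{lem:neg}
The number $\kh(U)$ does not depend on the completion. It equals $-\infty$ if $U$ is $\C^{**}$-fibered. It also equals $-\infty$ if $U$ has an open subset $Y\setminus\Delta$, where $Y$ is a normal projective $\Q$-factorial surface, $\Delta$ is reduced and $-(K_Y+\frac12\Delta)$ is ample.
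\end{lem}
\begin{proof}
Let $\sigma\colon X'\to X$ be a composition of blowups and let $D'$ be a reduced divisor containing $\sigma^{-1}(D)$. By induction on the number of blowups, $K_{X'}+\frac12D'-\sigma^*(K_X+\frac12D)$ is effective, and it is exceptional if $D'=\sigma^{-1}(D)$. This gives the first statement. If a $\C^{**}$-fibration extends to $X$ then its general fiber $F$ is nef and $F\cdot(K_X+\frac12D)=-\frac12$.

For the last statement choose $X'$ dominating $Y$, with $\sigma$ an isomorphism over $Y\setminus\Delta$. Let $D'$ be the divisorial part of the complement of $Y\setminus\Delta$ in $X'$. Then $K_{X'}+\frac12D'$ pushes forward to $K_Y+\frac12\Delta$, so it has no effective positive multiple.
\end{proof}

\subsection{$\C^1$-fibrations}
We use the following known facts.
\begin{enumerate}
\item[(F1)] A smooth affine surface of logarithmic Kodaira dimension $-\infty$ has a $\C^1$-fibration. The support of any fiber of a $\C^1$-fibration of a smooth affine surface is a disjoint union of affine lines \cite[Ch.\ 3, \S1]{Mi}. If the base is $\C^1$ and all fibers are reduced and irreducible then the fibration is trivial \cite{KM}.
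\item[(F2)] Let $S\not\cong\C^1\times\C^*$ be a smooth affine surface. Assume that $S$ has two $\C^1$-fibrations over $\C^1$ with different general fibers, or that it has a completion by a chain. Then the boundary of every snc-minimal completion of $S$ is a chain (Gizatullin, see \cite[\S2]{Du}).
\item[(F3)] Let $(x,y)$ be a polynomial coordinate system on $\C^2$ with $\deg x\ge\max(2,\deg y)$. Then the leading form $x^+$ is proportional to a power of $y^+$ \cite{Ju}. Hence if $y$ has the least degree among the coordinates complementary to a given coordinate $x$ of degree at least $2$, then $x^+$ is proportional to $(y^+)^n$ for some $n\ge2$.
\end{enumerate}

Let $A\ne0$ be a reduced divisor on $\P^2$. A $\C^1$-fibration of $\P^2\setminus A$ defines a pencil, and the unique place at infinity of a general fiber must be centered at a base point. Hence this is a Kashiwara pencil, and $A$ is a union of supports of its members.

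\begin{lem}[Members of Kashiwara pencils]\label{lem:members}
Let $\Lambda$ be a Kashiwara pencil with base point $q$. Every member has the form $m\Gamma$ with $\Gamma\setminus\{q\}\cong\C^1$. The multiplicities $m$ of distinct members are pairwise coprime and their product is $\deg\Lambda$. A bisection of positive genus passes through $q$.
\end{lem}
\begin{proof}
The generic fiber of $\P^2\setminus\{q\}\to\P^1$ is an affine line. So $\Pic(\P^2\setminus\{q\})=\Z$ is generated by the components of the members, and the only relations say that the members are equivalent. Since the rank is one, each member has an irreducible support. The quotient by the class of a member is $\Z/\deg\Lambda\cong\bigoplus\Z/m$, which gives the statement on multiplicities. We get $\Gamma\setminus\{q\}\cong\C^1$ from (F1), applied to the complement of another member. A bisection $C$ avoiding $q$ satisfies $\deg C\cdot\deg\Lambda=2$, so it is rational.
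\end{proof}

\begin{lem}[Members of small degree]\label{lem:small}
Let $m\Gamma$ be a member of a Kashiwara pencil. If $\deg\Gamma\in\{3,4,6\}$ then $m=1$ and $\P^2\setminus\Gamma$ has no completion by a chain. If $\deg\Gamma=5$ then $\P^2\setminus\Gamma$ has no completion by the chain $[2,-3,2,2]$.
\end{lem}
\begin{proof}
The curve $\Gamma$ is rational with one cusp. Its multiplicity exceeds $\frac13\deg\Gamma$ by \cite{MS}. The genus formula leaves the following multiplicity sequences; the last row gives the self-intersection number of $\Gamma$ on the minimal log resolution.
\[
\begin{array}{c|c|cc|ccc|ccc}
\deg\Gamma&3&4&4&5&5&5&6&6&6\\ \hline
\text{cusp}&(2)&(3)&(2)_3&(4)&(3,3)&(2)_6&(5)&(4,(2)_4)&((3)_3,2)\\ \hline
\Gamma^2&3&4&2&5&4&-1&6&2&3
\end{array}
\]
Assume that $\Gamma^2>0$. The total transform of $\Gamma$ is snc-minimal and is not a chain. By (F2), $\P^2\setminus\Gamma$ has no completion by a chain and has only one $\C^1$-fibration over $\C^1$. Blow up the point where $\Gamma$ meets the exceptional divisor until $\Gamma$ becomes a $0$-curve. This gives a Kashiwara pencil with $\Gamma$ as a reduced member, so $m=1$.

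For the quintic with the cusp $(2)_6$, contracting $\Gamma$ gives a completion by the chain $[(2)_5,3,0,2]$. Its determinant is $-25$, and it is $-21$ after the removal of the first component. For $[2,-3,2,2]$ these numbers are $-25$ and $-11$. So, up to orientation, the links at infinity are the lens spaces $L(25,4)$ and $L(25,11)$. They are not homeomorphic, because $11\not\equiv\pm4^{\pm1}\pmod{25}$.
\end{proof}

\subsection{Complements of a line and of a conic}\label{sec:elem}
Let $\Gamma$ be a line or a smooth conic and let $p\in\Gamma$. We denote by $\Lambda_p$ the pencil of lines through $p$ in the first case, and the pencil spanned by $\Gamma$ and the doubled tangent at $p$ in the second case. Choose coordinates with $p=[0:1:0]$ and $\Gamma=\{z=0\}$, respectively $\Gamma=\{yz=x^2\}$. For a polynomial $b$ consider the automorphism of $\P^2\setminus\Gamma$ sending $[x:y:z]$ to
\[[x:y+zb(x/z):z],\qquad\text{respectively}\qquad[x+bz:y+2bx+b^2z:z],\quad b=b\Big(\frac{z^2}{yz-x^2}\Big).\]
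These maps form a group which depends only on $(\Gamma,p)$ and preserves each member of $\Lambda_p$. Such a map is not projective when $n=\deg b\ge2$, respectively $n\ge1$. We then call it \emph{elementary at $p$ of order $n$}.

The group $\Aut(\P^2\setminus\Gamma)$ is generated by projective and elementary maps. Moreover, every closed affine line in $\P^2\setminus\Gamma$ is mapped by some automorphism into a member of $\Lambda_p$. For a line these are the theorems of Jung \cite{Ju} and Abhyankar--Moh--Suzuki \cite{AM}. For a conic see \cite[Theorems 1, 2 and \S3]{DD}; the description of the group goes back to \cite{DG}.

\begin{lem}[Elementary maps]\label{lem:elem}\
\begin{enumerate}[(a)]
\item A Kashiwara pencil with a member supported on $\Gamma$ equals $\phi_r\cdots\phi_1(\Lambda_{p_0})$ for some $r\ge0$, where $\phi_i$ is elementary at $p_i$ and $p_i\ne p_{i-1}$.
\item Let $\phi$ be elementary at $p'$ of order $n$. Let $C$ be a curve with a unique place on $\Gamma$, centered at $p\ne p'$. Then the type of $\phi(C)$ at $p'$ is obtained from the type of $C$ at $p$ by $\opL_n$ if $\Gamma$ is a line, and by $\opC_n$ if $\Gamma$ is a conic. All base points of $\phi^{-1}$ lie on the proper transforms of $\phi(C)$.
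\end{enumerate}
\end{lem}
\begin{proof}
(a) Map one general member into a member of $\Lambda_p$. The function $\P^2\setminus\Gamma\to\C^1$ defining $\Lambda_p$ omits a value on the images of the other general members, so it is constant on them. Thus the pencil is $\phi(\Lambda_p)$ for an automorphism $\phi$. Write $\phi$ in terms of the generators and move the projective factors to the right by conjugation. A presentation $\phi_r\cdots\phi_1(\Lambda_{p_0})$ with minimal $r$ is as required.

(b) The net defining $\phi^{-1}$ has all its base points over $p'$. For a line it is the de Jonqui\`eres net of degree $n$ with multiplicities $n-1,(1)_{2n-2}$. For a conic, clearing denominators shows that it has degree $4n+1$ and multiplicity $2n$ at $p'$. Its general member is the image of a line, hence is a bisection of $\Lambda_{p'}$. So its multiplicities at the four base points of $\Lambda_{p'}$ add up to $8n$, and all of them equal $2n$. The other multiplicities are at most $2$. Noether's equations $\sum m_i=12n$ and $\sum m_i^2=16n^2+8n$ show that they are $(2)_{2n}$.

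Blow up the base points of the net. Then $\phi^{-1}$ becomes a morphism, which is an isomorphism over $\P^2\setminus\{p'\}\supseteq C$. Hence the degree of $\phi(C)$ and its multiplicities at these points are those of the net multiplied by $\deg C$, and the proper transform of $\phi(C)$ is isomorphic to $C$. Since $\phi(C)$ is unibranch at $p'$, the claim follows.
\end{proof}

\section{Possible types of cusps}

In this section we prove Theorem \ref{thm:C} and the ``only if'' parts of Theorems \ref{thm:A} and \ref{thm:B}.

\subsection{Reduction to Kashiwara pencils}\label{sec:kash}

\begin{proof}[Proof of Theorem \ref{thm:C}(a)]
Let $(X,D)\to(\P^2,R)$ be a log resolution, let $E$ be the proper transform of $\E$, and let $F$ be a general fiber of a $\P^1$-fibration of $X$. Since $E$ is not rational, $F\cdot E\ge2$. The induced pencil on $\P^2$ has a base point, and over each base point there is a horizontal exceptional curve. Hence
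\begin{equation}\label{eq:three}
F\cdot D\ge3.
\end{equation}
If equality holds then $F\cdot E=2$ and the only other horizontal component of $D$ is an exceptional section. This proves one implication. Conversely, a bisection $\E$ contains the base point by Lemma \ref{lem:members}, so the pencil restricts to a $\C^{**}$-fibration of $\P^2\setminus R$.
\end{proof}

\subsection{Cases with a $\C^{**}$-fibration}\label{sec:fibered}
Let $\E$ be a cuspidal curve of genus $g\ge1$ which is a bisection of a Kashiwara pencil $\Lambda$ with base point $q$. The pencil induces a double cover $E\to\P^1$. Let $m\Gamma$ be the member corresponding to the image of the unique place at $q$.

\begin{lem}[Reduction to pencils of lines and conics]\label{lem:reduction}
The curve $\Gamma$ is a line or a conic. If $m=1$ then $\Lambda=\Lambda_q$. If $m\ge2$ then $\E=\phi_r\cdots\phi_1(C)$, where the $\phi_i$ are as in Lemma \ref{lem:elem}(a) and $C$ is a cuspidal bisection of $\Lambda_{p_0}$ with $C\cap\Gamma=\{p_0\}$.
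\end{lem}
\begin{proof}
If $m'\Gamma'$ is a member then a place centered on $\Gamma'\setminus\{q\}$ has ramification index divisible by $m'$. So the members other than $m\Gamma$ have multiplicity at most $2$. By Lemma \ref{lem:members} at most one of them is double, and $\deg\Gamma\le2$. If $m=1$ we get $\Lambda=\Lambda_q$. If $m\ge2$ then the fiber of the double cover containing the place at $q$ has no room for another place. So $\E$ has a unique place on $\Gamma$, and we apply Lemma \ref{lem:elem}(a). The curve $C$ contains $p_0$ by Lemma \ref{lem:members}.
\end{proof}

In view of Lemma \ref{lem:elem}(b), the next result completes the ``only if'' part of Theorem \ref{thm:A}.

\begin{prop}[Bisections of $\Lambda_q$]\label{prop:base}
Assume that $m=1$. If $\E\cap\Gamma\ne\{q\}$ then $\E$ is of type $\cH_1$ if $\Gamma$ is a line and of type $\cH_2$ if $\Gamma$ is a conic. If $\E\cap\Gamma=\{q\}$ then $\E$ is of type $\cH_3$, respectively $\cH_4$, with $r=0$.
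\end{prop}
\begin{proof}
After we blow up the base points of $\Lambda_q$, the curve is a $2$-section of a $\P^1$-fibration, so its points have multiplicity at most $2$. In particular, the cusps other than $q$ are of the form $(2)_{k_i}$. Put $k=g+\sum k_i$.

\emph{Let $\Gamma$ be a line.} Then $\deg\E=e+2$, where $e$ is the multiplicity of $q$. By the genus formula the multiplicity sequence of $q$ is $(e,(2)_{e-k})$. The line $\Gamma=\{z=0\}$ is tangent to $\E$ at $q=[0:1:0]$, so $\E$ has an affine equation
\begin{equation}\label{eq:line}
y^2+2\beta(x)y+\gamma(x)=0,\qquad\deg\beta\le e+1,\quad\deg\gamma\le e+2.
\end{equation}
Put $f=\beta^2-\gamma$. The affine curve is isomorphic to $\eta^2=f(x)$. It is cuspidal if and only if all roots of $f$ have odd multiplicities, and a root of multiplicity $2k_i+1$ gives a cusp $(2)_{k_i}$.

If $\deg\beta=e+1$ then $\E$ meets $\Gamma\setminus\{q\}$ once, transversally, and $\deg f=2e+2$. So $f$ has $2g+2$ distinct roots and $e=k$, which gives $\cH_1$. Otherwise $\E\cap\Gamma=\{q\}$ and $\deg\gamma=e+2$. There is one place at infinity, so $\deg f$ is odd, $f$ has $2g+1$ distinct roots, and $\deg f=2k+1$. Since $\deg\beta^2$ is even, either $e+2=2k+1$ or $e+2=2\deg\beta>2k+1$. This gives $\cH_3$.

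\emph{Let $\Gamma=\{yz=x^2\}$}, with $q=[0:1:0]$ and the tangent line $L=\{z=0\}$. Put $u=x/z$, $v=y/z$ and $t=v-u^2$. The pencil is given by $t$, and the equation of $\E$ in $\C[u,v]=\C[t,u]$ has degree $2$ in $u$. So it can be written as $\alpha(t)v+\beta(t)u+\gamma(t)$.

The place at $q$ lies over $t=0$, so $\E$ meets $L\setminus\{q\}$. Thus the leading form of the equation is not a power of $u$, which means that $e:=\deg\alpha\ge\deg\beta,\deg\gamma$. Over each root of $\alpha$ there is a place where $u$ has a pole, and this place is centered at $q$. Hence the equation is
\begin{equation}\label{eq:conic}
t^e(u^2+t)+\beta(t)u+\gamma(t)=0,\qquad\deg\beta\le e,\quad\deg\gamma\le e,
\end{equation}
and $\deg\E=2e+1$. In the chart $y=1$ it reads $(z-x^2)^e+(\text{terms of order}>e)$, so $q$ has multiplicity $e$. The multiplicities at the four base points add up to $2\deg\E-2=4e$. By the genus formula the multiplicity sequence of $q$ is therefore $((e)_4,(2)_{e-k})$.

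The discriminant $f=\beta^2-4t^e(t^{e+1}+\gamma)$ has degree $2e+1$, so it has $2g+1$ roots of odd multiplicity. Over $t=\infty$ the curve is smooth, and over $t\in\C^*$ it is isomorphic to $\eta^2=f(t)$. If $\beta(0)\ne0$ then $f(0)\ne0$ and $\E$ has one smooth point on $\Gamma\setminus\{q\}$. So $e=k$ and we get $\cH_2$.

If $\beta(0)=0$ then $\gamma(0)\ne0$ by irreducibility, so $\E\cap\Gamma=\{q\}$. There is one place over $t=0$, so $f$ has odd order at $0$ and has $2g$ other roots. This order is thus $2(e-k)+1$. Since the order of $\beta^2$ is even, either $e=2(e-k)+1$ or $e=2\operatorname{ord}_0\beta<2(e-k)+1$. This gives $\cH_4$.
\end{proof}

\subsection{Log del Pezzo models}\label{sec:models}

\begin{proof}[Proof of Theorem \ref{thm:C}(b)]
In each of the models $-(2K_Y+E_Y+B)$ is ample, so the ``if'' part follows from Lemma \ref{lem:neg}.

Assume that $\kh(\P^2\setminus R)=-\infty$ and let $\pi\colon(X,D)\to(\P^2,R)$ be a log resolution. By the minimal model and abundance theorems for log surfaces \cite{Fu}, the $(K_X+\frac12D)$-minimal model program $\psi\colon X\to Y$ ends with a Mori fiber space. Put $D_Y=\psi_*D$. The surface $Y$ has quotient singularities, so $\psi$ does not contract $E$. Moreover, the divisor
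\begin{equation}\label{eq:strict}
2K_X+D-\psi^*(2K_Y+D_Y)\quad\text{is effective, with support }\Exc\psi.
\end{equation}
If the base of the Mori fiber space is a curve then its general fiber $F$ satisfies $F\cdot D\le3$, and by \eqref{eq:three} $\P^2\setminus R$ is $\C^{**}$-fibered. Thus $Y$ has Picard rank one and $-(2K_Y+D_Y)$ is ample. Write $D_Y=E_Y+B$, where $E_Y=\psi(E)$. Since $h^0(K_X+E)$ equals the genus of $E$, the system $|K_Y+E_Y|$ is nonempty. Therefore
\begin{equation}\label{eq:ample}
-(K_Y+B)=-(2K_Y+D_Y)+(K_Y+E_Y)\quad\text{is ample}.
\end{equation}

\begin{claim}
The map $\psi\circ\pi^{-1}$ restricts to an isomorphism $\P^2\setminus A\to Y\setminus B$ for some $A\ge R-\E$.
\end{claim}
The set $Z=(D-E)\cup\Exc\psi$ contains $\Exc\pi$ and $\Exc\psi$. Both $\P^2$ and $Y$ have Picard rank one. So a connected component of $Z$ is contracted by $\pi$ if and only if it is negative definite, and the same holds for $\psi$. Let $Z_0$ be the union of the remaining connected components and put $A=\pi(Z_0)$. Then $\psi(Z_0)=B$. The morphisms from $X\setminus Z_0$ onto $\P^2\setminus A$ and $Y\setminus B$ are proper and contract the same curves, which proves the claim.

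\smallskip
If $B=0$ we get (M0), so assume $B\ne0$. Let $\tau\colon\tilde Y\to Y$ be the minimal resolution, and denote proper transforms on $\tilde Y$ by tildes. Since $Y\setminus B$ is smooth, the connected reduced divisor $T=\tau^{-1}(B)$ contains $\Exc\tau$. By \eqref{eq:ample}, $p_a(T)=h^0(K_{\tilde Y}+T)=0$. So $T$ is an snc tree of rational curves.

\begin{claim}\label{cl:Gor}
Each connected component $W$ of $\Exc\tau$ is a chain of $(-2)$-curves. It is disjoint from $\tilde E_Y$ and meets $\tilde B$ once, in a tip.
\end{claim}
Write $\tau^*(2K_Y+D_Y)=2K_{\tilde Y}+\tilde D_Y+\Xi$, where $\Xi=\sum x_GG$. For an exceptional curve $G$ put $n_G=-G^2-2\ge0$ and $b_G=G\cdot\tilde D_Y$. Then $-\Xi\cdot G=2n_G+b_G\ge0$, so all $x_G\ge0$. By \eqref{eq:strict}, $x_G<1$. For any subchain $G_1+\dots+G_l$ of $W$ we get
\[\sum(2n_{G_i}+b_{G_i})=-\Xi\cdot\sum G_i\le\sum n_{G_i}x_{G_i}+x_{G_1}+x_{G_l}<\sum n_{G_i}+2,\]
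that is, $\sum(n_{G_i}+b_{G_i})\le1$. Take for $G_1$ a component of $W$ meeting $\tilde B$. It follows that $W$ consists of $(-2)$-curves and that $W\cdot\tilde D_Y=G_1\cdot\tilde B=1$.

Suppose that $W$ is not a chain with tip $G_1$. Then some subchain $G_1+\dots+G_l$ is met in $G_l$ by two further components $G',G''$ of $W$. The divisor $V=\sum G_i+\frac12(G'+G'')$ satisfies $V\cdot G_1=-1$ and $V\cdot G\ge0$ for all other exceptional curves $G$. So $1=-\Xi\cdot V\le x_{G_1}<1$, a contradiction. This proves the claim.

\smallskip
Thus $Y$ is a del Pezzo surface with singular points of types $A_{r_i-1}$, the divisors $K_Y$ and $E_Y$ are Cartier, and $K_Y^2=9-\sum(r_i-1)$. We allow $r_i=1$ for a smooth point. Any two components of $B$ meet, and by Claim \ref{cl:Gor} they meet at a smooth point. Since $T$ is an snc tree, the number $\#B$ of components is at most $2$. By adjunction, each component $B'$ satisfies
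\[0<-(K_Y+B)\cdot B'=3-\#B-\sum_{\text{points of }B'}\big(1-\tfrac1{r_i}\big).\]

\emph{Case $B=B_1+B_2$.} Each $B_i$ contains at most one singular point, $-(K_Y+B)\cdot B_i=1/r_i$, and $B_1\cdot B_2=1$. Hence $r_1B_1\equiv r_2B_2$, $B_1^2=r_2/r_1$, and $-K_Y\cdot B_i=(1+r_1+r_2)/r_i$. These are integers, so up to order $(r_1,r_2)$ is $(1,1)$, $(1,2)$ or $(2,3)$. The only del Pezzo surfaces of rank one with singularities $\emptyset$, $A_1$ and $A_1+A_2$ are $\P^2$, $\P(1,1,2)$ and $\P(1,2,3)$, respectively \cite{MZ}. The curves $B_2$ and $B_1$ have degrees $r_1$ and $r_2$, so their equations can be taken as the coordinates $x$ and $y$. Finally, $1+r_1+r_2\le\deg E_Y<2+r_1+r_2$, because $K_Y+E_Y$ is effective and $-(2K_Y+D_Y)$ is ample. This is (M4).

\emph{Case $B$ irreducible.} Put $\delta=-K_Y\cdot B$ and $\theta=2-\sum(1-1/r_i)>0$. We have $B^2=\delta-\theta$ and $\delta^2=K_Y^2B^2$, so
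\begin{equation}\label{eq:delta}
\delta(K_Y^2-\delta)=\theta K_Y^2.
\end{equation}
Hence $1\le\delta\le K_Y^2-1$ and $\theta\ge1-1/K_Y^2\ge\frac12$. With three or more singular points this forces $\theta=\frac12$ and $K_Y^2=2$. But then the singularities are $3A_1$, so $K_Y^2=6$, a contradiction. Thus
\[T=[(2)_{r_1-1},2-\delta,(2)_{r_2-1}],\qquad\theta=\tfrac1{r_1}+\tfrac1{r_2},\qquad K_Y^2=11-r_1-r_2,\]
say with $r_1\le r_2$. The components of $T$ are a $\Q$-basis of the unimodular lattice $\Pic\tilde Y$. So $Y\setminus B$ has only constant units, and its Picard group has order $\sqrt{|d(T)|}$. Therefore $A$ is irreducible and $(\deg A)^2=|d(T)|=r_1r_2\delta-r_1-r_2$. Since $r_1+r_2\le9$, the solutions of \eqref{eq:delta} are found by inspection:
\[
\begin{array}{c|c|c|c|c|c|c}
(r_1,r_2)&(1,1)&(1,2)&(1,5)&(2,3)&(2,6)&(3,6)\\ \hline
\delta&3,\ 6&2,\ 6&2,\ 3&1,\ 5&1,\ 2&1\\ \hline
\deg A&1,\ 2&1,\ 3&2,\ 3&1,\ 5&2,\ 4&3
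\end{array}
\]
By \eqref{eq:ample} and (F1), $\P^2\setminus A$ has a $\C^1$-fibration, so $A$ supports a member of a Kashiwara pencil. Lemma \ref{lem:small} now excludes the solutions with $\deg A\ge3$. Note also that by part (a) the curve $E_Y$ is not a bisection of any $\C^1$-fibration of $Y\setminus B$.

For $(r_1,r_2)=(1,1)$ we get (M1) and (M3). For $(r_1,r_2,\delta)=(1,2,2)$ the curve $B$ is a ruling of $\P(1,1,2)$, and $\deg E_Y$ is $4$ or $6$. In the first case $E_Y$ is a bisection of the pencil of rulings, so we get (M2).

There remain the triples $(1,5,2)$, $(2,3,1)$ and $(2,6,1)$. Write $E_Y\equiv-cK_Y$, where $0<c<2$. The number $E_Y^2=c^2K_Y^2$ is an integer and $K_Y^2\in\{5,6,3\}$ is squarefree. So $c=1$ and $E_Y\cdot B=\delta$. The chain $T$ starts with $[0,2]$ or with $[2,1,2,2]$. Its initial part $[0]$, respectively $[2,1,2]$, supports a fiber $F$ of a $\P^1$-fibration with $F\cdot T=1$ and $F\cdot\tilde E_Y=2$. This is a contradiction.
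\end{proof}

\subsection{Cases with an irreducible boundary}\label{sec:irr}
Until the end of this section $\E$ is a cuspidal curve of genus $g\ge1$ such that
\begin{equation}\label{eq:star}\tag{$*$}
\deg\E\ge6,\qquad\kh(\P^2\setminus\E)=-\infty,\qquad\P^2\setminus\E\text{ is not $\C^{**}$-fibered}.
\end{equation}
By Theorem \ref{thm:C} it has one of the models (M1)--(M4), and it is not a bisection of any Kashiwara pencil.

\begin{lem}[Models (M1)--(M3)]\label{lem:irr}
If $\E$ has a model (M1), (M2) or (M3) then it is as in Theorem \ref{thm:B}(b).
\end{lem}
\begin{proof}
Comparing units and Picard groups we see that $A$ is a line for (M1) and (M2), and a conic for (M3). The birational map $\P^2\dashrightarrow Y$ is not an isomorphism, since $\deg\E\ge6$. So it contracts $A$, its inverse contracts $B$ to a point $q$, and it is regular off $q$.

Let $A^*,B^*$ be the pullbacks of $A,B$ to a common resolution. Let $m>0$ be the coefficient of $A$ in $B^*$ and let $m'$ be the coefficient of $B$ in $A^*$. Then $mA^2=A^*\cdot B^*=m'B^2$, so $m'$ equals $m$, $2m$, $m$ in the three cases. Since $A^*$ is nef, the negativity lemma gives $A^*\le m'B^*$.

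Suppose that $\E$ meets $A\setminus\{q\}$, with total intersection number $\nu\ge1$. Then the image of $A$ lies on $E_Y$, so it is a smooth point of $Y$. Hence $m$ is an integer and $B^*=mA^*$ over $\P^2\setminus\{q\}$. Counting separately the places off $q$ and at $q$, we get
\[\E\cdot A\le\nu+m'(E_Y\cdot B-m\nu)\le1+m'(E_Y\cdot B-m).\]
In the three cases this reads $\deg\E\le1+m(4-m)$, $\deg\E\le1+2m(3-m)$ and $2\deg\E\le1+m(6-m)$. Each gives $\deg\E\le5$, contrary to \eqref{eq:star}.

Thus $\E\cap A=\{q\}$, so $E_Y$ has a unique place on $B$, centered at some point $p$. For (M3) this makes $E_Y$ a bisection of $\Lambda_p$, which is excluded. For (M1) and (M2) there are coordinates $x,y$ on $Y\setminus B=\C^2$ whose pole orders at this place are at most $3$ and $6$. No coordinate has pole order at most $2$, since $\E$ is neither rational nor a bisection. So $x$ has pole order $3$. After subtracting from $y$ a polynomial in $x$, the pole order of $y$ is $n\in\{4,5\}$. Up to scaling, the minimal polynomial of $y$ over $\C[x]$ is then as in Theorem \ref{thm:B}(b).
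\end{proof}

\subsection{Cases with a reducible boundary}\label{sec:red}
In the model (M4) we identify $Y\setminus B$ with $\C^*\times\C^1$, with coordinates $(t,u)$. We put $[w:x:y]=[u:1:t]$ if $a=1$ and $[w:x:y]=[u:t:t]$ if $a=2$. We say that $f(t,u)$ has \emph{shape} $(h,\rho,\rho')$ if it is a linear combination of monomials $u^it^l$ with $0\le i\le h$ and $\rho(h-i)\le l\le\rho'(h-i)$. The forms of degree $h=1+a+b$ are exactly the polynomials of the first, second and fourth of the shapes
\begin{equation}\label{eq:shapes}
(3,0,1),\quad(4,0,\tfrac12),\quad(4,\tfrac12,1),\quad(6,\tfrac13,\tfrac12),\quad(6,\tfrac12,\tfrac23).
\end{equation}
The change of coordinates $(t,u)\mapsto(1/t,u/t)$ replaces $(h,\rho,\rho')$ by $(h,1-\rho',1-\rho)$, which accounts for the other two shapes.

A non-rational curve $E_Y\subseteq Y$ of degree at most $h$ is smooth, has degree $h$ and genus one, and avoids the singular points of $Y$. Indeed, $K_{\tilde Y}+\tilde E_Y$ has a section, and it equals $\tau^*(K_Y+E_Y)-(\tau^*E_Y-\tilde E_Y)$, where $\deg(K_Y+E_Y)\le0$. So $K_Y+E_Y\equiv0$, $\tau^*E_Y=\tilde E_Y$ and $p_a(E_Y)=1$.

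Assume that $E_Y=\{f=0\}$ is such a curve and that $f$ is monic of degree $h$ in $u$, that is, $E_Y$ avoids the node of $B$. Let $\mu$ be the denominator of $\rho$. A neighborhood in $Y$ of the places over $t=0$ is the quotient by $\Z/\mu$ of the plane with coordinates $(t^{1/\mu},u/t^\rho)$. Consequently, at a place over $t=0$ where $E_Y$ meets $B$ with multiplicity $\varepsilon$, the function $t$ has order $\mu\varepsilon$ and
\begin{equation}\label{eq:zero}
u=t^\rho(c+c't^{1/(\mu\varepsilon)}+\cdots),\qquad c\ne0\text{ if }\mu>1,\qquad c'\ne0\text{ if }\varepsilon>1.
\end{equation}
Distinct places over $t=0$ have distinct values of $c^\mu$. The same statements hold over $t=\infty$, with $\mu$ the denominator of $\rho'$ and with the expansion
\begin{equation}\label{eq:infty}
u=t^{\rho'}(c+c't^{-1/(\mu\varepsilon)}+\cdots).
\end{equation}

\begin{prop}[The model (M4)]\label{prop:red}
If $\E$ has a model (M4) then it is as in Theorem \ref{thm:B}(b), (c) or (d).
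\end{prop}
\begin{proof}\setcounter{claim}{0}
Let $f(t,u)$ be the equation of $E_Y$, and suppose that it does not contain $u^h$. If $(a,b)=(2,3)$ then $f/t$ has shape $(4,0,\frac12)$. If $(a,b)=(1,2)$ then $f$ has shape $(3,0,1)$. If $(a,b)=(1,1)$ then $\E$ is a bisection, which is excluded. So, changing the model, we may assume that $f$ is monic of degree $h$ in $u$.

The function $t$ defines a Kashiwara pencil, with base point $q$ and members $m_0A_0=\{t=0\}$ and $m_\infty A_\infty=\{t=\infty\}$. We have $A=A_0+A_\infty$ and the other members are reduced. By Lemma \ref{lem:members}, $\deg A_0=m_\infty$ and $\deg A_\infty=m_0$. The curve $\E$ has at most one place at $q$. Allowing all five shapes \eqref{eq:shapes}, we may therefore assume that the places over $t=0$ are centered at points of $A_0\setminus\{q\}$. These points are distinct.

\begin{claim}\label{cl:mh}
If $m_0>1$ then $m_0=h$ and there is a unique place over $t=0$.
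\end{claim}
Put $m=m_0$ and let $V$ be the normalization of $\P^2\setminus A_\infty$ in the field obtained by adjoining $\xi=t^{1/m}$. This is an \'etale $\Z/m$-cover. So $\{\xi=0\}$ is a reduced disjoint union of $m$ affine lines, permuted simply transitively by $\Z/m$. Remove all but one of them. By (F1) the remaining surface is a plane with coordinates $\xi$ and $(u-\omega(\xi))/\xi^e$, where $e\in\Z$ and $\omega$ is a Laurent polynomial with exponents smaller than $e$. Since the $m$ lines are distinct, the polynomials $\omega(\zeta\xi)$, $\zeta^m=1$, are pairwise distinct. In particular, $\omega\ne0$.

Every place over $t=0$ lifts to a place centered on the chosen line, so it has an expansion $u=\omega(t^{1/m})+O(t^{e/m})$. Comparing with \eqref{eq:zero} we get $e/m>\rho$, so all these places have the same $c^\mu$. Thus the place is unique, $\varepsilon=h/\mu>1$, and $m\mid h$. If $e/m\le\rho+1/h$ then $\omega(t^{1/m})=ct^\rho$. The distinctness of the $\omega(\zeta\xi)$ then gives $m=\mu$, so $e/m\ge\rho+1/\mu$, a contradiction. Hence $\omega(t^{1/m})$ contains the terms $ct^\rho+c't^{\rho+1/h}$. It follows that $\rho$ and $\rho+1/h$ belong to $\frac1m\Z$, so $m=h$.

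\begin{claim}
We have $m_0=1$.
\end{claim}
Suppose not. By Claim \ref{cl:mh}, $\deg A_\infty=h\in\{3,4,6\}$, so $m_\infty=1$ by Lemma \ref{lem:small}. Thus $A_0$ is a line, and by (F1) $x=1/t$ is a coordinate of degree $h$ on $\P^2\setminus A_0=\C^2$. Choose a complementary coordinate $y$ as in (F3). Up to a scalar, $y$ is the sum of $t^iu$, for some $i\in\Z$, and a Laurent polynomial in $t$.

At the place $P$ over $t=0$ the curve $\E$ is transversal to $A_0$, and the form $x^+$ does not vanish at its center. So $y\sim t^{-1/n}$ at $P$, where $n\ge2$. Hence the first non-integral exponent in \eqref{eq:zero} is congruent to $-1/n$ modulo $\Z$. For the five shapes this exponent is $\frac13,\frac14,\frac12,\frac13,\frac12$. Therefore $n=2$, $\rho=\frac12$, $h\in\{4,6\}$ and $y=t^{-1/2}(c+c't^{1/h}+\cdots)$.

The coordinate $x'=x-(y/c)^2$ has a pole of order $h-1$ at $P$, so $\deg x'\ge h-1>h/2=\deg y$. By (F3) the leading form of $x'$ is proportional to a power of $y^+$. So $\deg x'=h-1$ and this number is divisible by $h/2$, a contradiction. This proves the claim.

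\smallskip
Thus $A_\infty$ is a line. By (F1), $\C^2=\P^2\setminus A_\infty$ has coordinates $x=t$ and $y=t^ju+\omega(t)$, where $j\in\Z$ and $\omega$ is a Laurent polynomial. At the places over $t=0$ the values of $y$ are finite and pairwise distinct. If there are at least two such places then subtracting their expansions \eqref{eq:zero} gives $j+\rho=0$, so $j=\rho=0$. If there is one, then after subtracting a constant from $u$ in case $\rho=0$ we have $u\sim t^\alpha$ with $0<\alpha<1$, so $j\ge0$. In both cases $\omega$ is a polynomial, and we may take $y=t^ju$.

Assume that $j=0$. For the first three shapes the curve $\{f=0\}\subseteq\C^2$ has degree at most $4$. For the fourth one it has degree $6$ with respect to the weights $\deg u=1$, $\deg t=2$, and $f$ contains $t^3$. In these cases $\E$ has a model (M1) or (M2), and Lemma \ref{lem:irr} applies. We may therefore assume that there is a unique place over $t=0$, and that $j\ge1$ unless $\rho'=\frac23$.

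\emph{Case of one place over $t=\infty$.} The monomials of $f$ with $l=\rho(h-i)$, and those with $l=\rho'(h-i)$, give the restrictions of $f$ to the two components of $B$. Each restriction has a single zero. Add to $u$ a constant if $\rho=0$, and a multiple of $t$ if $\rho'=1$, so that the corresponding restriction becomes $u^h$. This changes $y$ by a polynomial in $x$. For the first, second and fourth shape we obtain, respectively,
\[u^3+t(\lambda u+\alpha t+\beta),\qquad(u^2+\alpha t)^2+t(\lambda u+\beta),\qquad(u^2+\alpha t)^3+(u^3+\beta t)^2-u^6+\lambda ut^2.\]
Here $\alpha\beta\ne0$, because $E_Y$ is smooth and avoids the singular points of $Y$. Rescaling $t$ and $u$ gives $f_1$, $f_2$ and $f_4$. The substitution $(1/t,u/t)$ turns $f_2$ and $f_4$ into the normal forms $f_3$ and $f_5$ for the other two shapes. This is case (c).

\emph{Case of several places over $t=\infty$.} One of them, say $P$, is centered on $A_\infty\setminus\{q\}$. Choose a coordinate $y'=y-b(t)$ of least degree. If $m_\infty=1$ then $t$ and $y'$ are linear. Otherwise (F3) gives $y'\sim t^{1/n}$ at $P$ for some $n\ge2$. In both cases $y'=O(t)$ at $P$, so the non-integral exponents in the expansion of $y=t^ju$ at $P$ are smaller than $1$.

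Suppose that $\rho'\ne1$. By \eqref{eq:infty}, $j+\rho'<1$, so $j=0$ and $\rho'=\frac23$. Then $y\sim t^{2/3}$ at all places over $t=\infty$. This excludes $y'\sim t^{1/n}$, so $m_\infty=1$ and $\deg b\le1$. Hence $t$ and $y$ are linear and all these places have the same center, a contradiction.

Thus $\rho'=1$, $j\ge1$ and $h\in\{3,4\}$. At $P$ we have $\varepsilon=1$, for otherwise the exponent $j+1-1/\varepsilon$ would occur in $y$. So $t$ has a simple pole at $P$, which gives $m_\infty=1$. The polynomial $b$ equals $ct^{j+1}$ plus lower terms, where $c$ is the coefficient in \eqref{eq:infty} at $P$. At any other place over $t=\infty$ this coefficient is different, so $y'\sim t^{j+1}$ and the center is $q$. Hence there is exactly one other place, and $t$ has a pole of order $h-1$ there.

Counting poles we get $\deg\E=1+(h-1)(j+1)$. The local coordinates $t/y'$ and $1/y'$ at $q$ have orders $(h-1)j$ and $(h-1)(j+1)$ on $\E$. So the multiplicity sequence of $q$ begins with $((h-1)j,(h-1)_j)$. By \eqref{eq:zero}, the cusp over $t=0$ has Puiseux characteristic $(3;3j+1)$ if $h=3$ and $(4;4j+2,4j+3)$ if $h=4$. Its multiplicity sequence is $((3)_j)$, respectively $((4)_j,2,2)$. Since $g=1$, the genus formula leaves no further terms. For $j=1$ we get a quintic if $h=3$, while for $h=4$ we get the same data as for $(h,j)=(3,2)$. This is case (d).
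\end{proof}

\section{Realization of types}\label{sec:real}

\subsection{Construction of the curves $\cH_1$--$\cH_4$}\label{sec:constr}
We reverse the computation from Proposition \ref{prop:base}. Choose a polynomial $f_0$ with $2g+2$, $2g+1$, $2g+1$ or $2g$ distinct roots, according to the case. We require that $s$ roots have multiplicities $2k_i+1$ and the others are simple. For $\cH_2$ and $\cH_4$ we also require that $f_0(0)\ne0$ and that the leading coefficient is $-4$. Then choose $f$ and $\beta$ as follows.
\begin{enumerate}
\item[$(\cH_1)$] Put $f=f_0$ and $e=k$. Let $\beta$ be the polynomial part of $\sqrt f$ plus any polynomial of degree at most $1$.
\item[$(\cH_2)$] Put $f=f_0$ and $e=k$. Let $\deg\beta\le e$ and $\beta\equiv\sqrt f\pmod{t^e}$.
\item[$(\cH_3)$] Put $f=f_0$. Let $\deg\beta\le k$ if $e$ is odd, and $\deg\beta=e/2+1$ if $e$ is even.
\item[$(\cH_4)$] Put $f=t^{2(e-k)+1}f_0$. Let $\deg\beta\le e$, with $\operatorname{ord}_0\beta>e/2$ if $e$ is odd, and $\operatorname{ord}_0\beta=e/2$ if $e$ is even.
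\end{enumerate}
For $\cH_1$ and $\cH_3$ take the curve \eqref{eq:line} with $\gamma=\beta^2-f$. For $\cH_2$ and $\cH_4$ take the curve \eqref{eq:conic} with $\gamma=(\beta^2-f)/(4t^e)-t^{e+1}$, which is a polynomial of degree at most $e$.

The coefficients of these quadratic equations are coprime and $f$ is not a square, so the curve is irreducible. It has genus $g$ and exactly one place at $q$. By the proof of Proposition \ref{prop:base} it is cuspidal of the required type, with $r=0$. For $\cH_3$ and $\cH_4$ it meets $\Gamma$ only at $p_0=q$. Applying elementary maps of orders $n_1,\dots,n_r$ at points $p_i\ne p_{i-1}$, we realize the remaining types by Lemma \ref{lem:elem}(b).

By Section \ref{sec:fibered}, every cuspidal bisection of positive genus of a Kashiwara pencil is projectively equivalent to a curve constructed in this way.

\subsection{Existence of $\C^{**}$-fibrations}

\begin{prop}[The type determines the fibration]\label{prop:converse}
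If $(\E,q)$ is as in Theorem \ref{thm:A} then $\E$ is a bisection of a Kashiwara pencil with base point $q$.
\end{prop}
\begin{proof}
Let $q_1=q,q_2,\dots$ be the successive infinitely near points of $\E$ over $q$, with multiplicities $m_1,m_2,\dots$. The multiplicities determine the proximity relations among them. For $\cH_1$, for $\cH_3$ with $r=0$, and for the cubic, take the pencil of lines through $q$.

For $\cH_2$ and $\cH_4$ with $\deg\E>3$ we have $m_1=\dots=m_4$, so $q_1,\dots,q_5$ lie on a smooth germ. Since $3m_1>\deg\E$, the first three points are not collinear. Hence $q_1,\dots,q_5$ lie on a smooth conic $\Gamma$. If $r=0$ then $\E$ is a bisection of $\Lambda_q$.

Assume that $r\ge1$. For $\cH_3$ let $\Gamma$ be the line through $q_1$ and $q_2$. We have $m_1+m_2=\deg\E$ for $\cH_3$ and $m_1+\dots+m_5=2\deg\E$ for $\cH_4$, so by B\'ezout's theorem $\Gamma$ contains no further $q_i$. Let $\E'$ be a curve of the same type from Section \ref{sec:constr}, with its line or conic $\Gamma'$ and its pencil $\Lambda'=\phi_r\cdots\phi_1(\Lambda_{p_0})$. By Lemma \ref{lem:elem}(b) and induction on $r$, the base points of $\Lambda'$ are the first $N$ infinitely near points of $\E'$ over $p_r$, for some $N$. After blowing them up, the fiber containing $\Gamma'$ consists of $\Gamma'$ and of exceptional curves.

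Now blow up $q_1,\dots,q_N$. The exceptional curves and the proper transforms of $\Gamma$ and $\E$ have the same intersection matrix as their counterparts for $\E'$. So the corresponding combination $F$ of $\Gamma$ and exceptional curves is a fiber of a $\P^1$-fibration. It meets the proper transform of $\E$ twice, and the only horizontal exceptional curve is a section. The image of $|F|$ is the required pencil.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The equivalence and the existence follow from Theorem \ref{thm:C}(a), Sections \ref{sec:fibered} and \ref{sec:constr}, and Proposition \ref{prop:converse}. It remains to prove irreducibility, which is clear for smooth cubics. Assume that $d=\deg\E>3$.

The type of $\E$ at $q$ determines the case. Indeed, $\cH_3$ is characterized by $m_1+m_2=d$. Among the other cases, $\cH_1$ has $m_1>m_2$, $\cH_2$ has $m_1=m_2$ and $m_5=1$, and $\cH_4$ has $m_5>1$. The type also determines the parameters. For $\cH_3$ we have $r\ge1$ if and only if $m_2\ge3$, and then $n_r=d/m_2$. For $\cH_4$ we have $r\ge1$ if and only if $m_5\ge3$, and then $n_r=m_1/m_5$. The other parameters are found by induction.

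By Proposition \ref{prop:converse}, a curve with given parameters is therefore projectively equivalent to one constructed in Section \ref{sec:constr} with the same parameters. The choices made there vary in an irreducible variety, up to the sign of $\sqrt f$. Changing this sign amounts to the projective map $y\mapsto-y$ for $\cH_1$ and $u\mapsto-u$ for $\cH_2$.
\end{proof}

\subsection{The log del Pezzo series}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The ``only if'' part follows from Theorems \ref{thm:A} and \ref{thm:C}, Lemma \ref{lem:irr} and Proposition \ref{prop:red}. In (b) the bound $g\le n-1\leq 4$ holds because the Weierstrass semigroup at infinity contains $3$ and $n$. For the converse, by Lemma \ref{lem:neg} it is enough to find a model in each of the cases (a)--(d). It is (M0) in case (a), (M1) or (M2) in case (b), and (M4) in case (c).

In case (d) put $h=3$ for the first series and $h=4$ for the second. Let $q$ be the cusp with multiplicity sequence $((h-1)j,(h-1)_j)$. Its tangent line $L$ meets $\E$ at $q$ with multiplicity $\deg\E-1$, and so it meets $\E$ transversally at one more point. Choose linear coordinates $(t,y)$ on $\P^2\setminus L$ with $q=[0:1:0]$ and with the other cusp at the origin. Then $t$ has degree $h$ on $\E$, it has poles at both places on $L$, and $y=O(t^{j+1})$ at these places.

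The origin has multiplicity $h$, so it is the only zero of $t$. Its multiplicity sequence shows that $y-\omega(t)\sim t^{j+1/3}$, respectively $y-\omega(t)\sim t^{j+1/2}$, for some polynomial $\omega$ of degree at most $j$. So the minimal polynomial of $u=(y-\omega(t))/t^j$ over $\C(t)$ has shape $(3,0,1)$, respectively $(4,\frac12,1)$. This gives a model (M4) with $A=L+\{t=0\}$.

It remains to prove the existence statements. Each of the polynomials $f_1,\dots,f_5$, $f_1+tu^2$ and $f_3+tu^3$ defines, as $\lambda$ varies, a pencil of anticanonical curves on $\P(1,a,b)$ containing $\{wxy=0\}$. A direct check shows that the base points are smooth points of the surface and of a general member. By Bertini's theorem a general member is smooth of genus one.

For $f_1,\dots,f_5$ this curve has one place over $t=0$ and one over $t=\infty$. So $C$ is cuspidal with one place at infinity, and the closure of $\phi(C)$ is cuspidal for every $\phi$. For $f_1+tu^2$ and $f_3+tu^3$ there is one place over $t=0$, and there are two over $t=\infty$, with $\varepsilon=1$ and $\varepsilon=h-1$. Let $b(t)$ be the polynomial part of the expansion of $t^ju$ at the place with $\varepsilon=1$. By the computation at the end of the proof of Proposition \ref{prop:red}, the closure of the image of the curve under $(t,t^ju-b(t))$ is cuspidal and is as in (d).
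\end{proof}

\subsection{Comparison with other results from the literature}
The series $\cH_1$, and $\cH_3$ with $r=0$, consist of curves of degree $d$ with a point of multiplicity $d-2$. They are due to Sakai, Saleem and Tono \cite{SST}, who also derive their equations from the discriminant. The first half of Proposition \ref{prop:base} is included only for completeness.

Putting formally $g=0$ in $\cH_1$ gives the rational curves $\mathcal{FZ}_1$ and $\mathcal D(\gamma,2,1)$ of \cite{PP1}. Putting $g=0$ in $\cH_2$ gives the series $\mathcal G$ of that article. Adding an ordinary cusp to the data in Theorem \ref{thm:B}(d) gives the tricuspidal rational curves of Flenner--Zaidenberg \cite{FZ} and Fenske \cite{Fe}, called $\mathcal{FZ}_2$ and $\mathcal{FE}$ in \cite{PP2}.

The elementary maps of Section \ref{sec:elem} are classical, and the pencils they produce appear in \cite{Ka}. The special role of chains of $(-2)$-curves in the minimal models of $(X,\frac12D)$ was observed, for rational cuspidal curves, in \cite{Pa}.

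\end{document}
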